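\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\GR}{{\mathbb R}}
\newcommand{\GZ}{{\mathbb Z}}
\newcommand{\GQ}{{\mathbb Q}}
\newcommand{\GK}{{\mathbb K}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\NN}{{\mathcal N}}

\title{Purely periodic $\beta$-expansions in the non-Pisot case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In a Pisot base, the numbers with a purely periodic expansion are detected by a set of non-zero Haar measure, the generalized Rauzy fractal. We study this set for an arbitrary real algebraic base $\beta>1$. We prove that its measure is non-zero if and only if $\beta$ is a Pisot number, which settles a question of Berth\'e and Siegel. The main work concerns Salem numbers. We also prove that the fractal still detects purely periodic expansions when the Mahler measure of $\beta$ exceeds an explicit bound, even if $\beta$ has conjugates on the unit circle.
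\end{abstract}
\maketitle

Let $\beta>1$ be a real algebraic number of degree $d$. We write $M(\beta)$ for its Mahler measure and $\nu$ for the number of its conjugates of modulus one. We ask how much of the geometric description of purely periodic $\beta$-expansions depends on $\beta$ being a Pisot number.

For a Pisot base, Berth\'e and Siegel \cite{BS} proved that $x\in\GQ(\beta)\cap[0,1)$ has a purely periodic expansion exactly when its diagonal image lies in an explicit subset of a product of Euclidean and $p$-adic spaces, and that this subset has non-zero measure. Units had been treated by Ito and Rao \cite{IR}. The conclusion of \cite{BS} indicates, without proof, that the characterization extends to other bases, and leaves open whether the measure is then non-zero. Our result is the following; the sets involved are defined in Section~\ref{sec:rep}.

\begin{theorem}\label{theo:1}
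Let $\beta>1$ be a real algebraic number.
\begin{enumerate}
\item The generalized Rauzy fractal of $\beta$, one-sided or two-sided, has non-zero Haar measure if and only if $\beta$ is a Pisot number.
\item Assume that $M(\beta)>\min(\beta^{\nu},\,d^{3/2}\beta)$. Then $x\in\GQ(\beta)\cap[0,1)$ has a purely periodic $\beta$-expansion if and only if its diagonal image belongs to the half-open Rauzy fractal $\widetilde{\RR}{}^{\circ}_\beta$.
\end{enumerate}
\end{theorem}

The first assertion follows from a count of cylinders unless $\beta$ is a Salem number. In that case it says that the numbers $\sum_{i\geq0}w_i\beta^{-i}$, whose digits are admissible when read \emph{backwards}, form a Lebesgue null set. This set is the union of about $\beta^n$ pieces of size $\beta^{-n}$ with distinct base points, so counting gives nothing. We do not assume that the expansion of $1$ is ultimately periodic, which is not known for Salem numbers in general (see \cite{AH}).

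The hypothesis of the second assertion holds whenever $\nu=0$. By Northcott's theorem, it fails for only finitely many bases of a given degree in a bounded interval. It does fail for all Salem numbers, and for them we do not know whether the characterization holds.

The scheme of the proof for Salem numbers is as follows. If the measure were non-zero, the pieces of the fractal would tile the line with finitely many relative positions. A periodicity argument in the style of Fine and Wilf \cite{FW} then prevents two nearby families of $\beta$-tilings from starting to disagree at an isolated place. By renormalization, the boundaries of the pieces are then too large. The first step is modelled on Schief's theorem \cite{Schief} and on Kenyon's rigidity arguments for tilings \cite{Ken}. The idea of examining a first disagreement comes from Barge's proof of the Pisot conjecture for $\beta$-substitutions \cite{Barge}, which builds on \cite{BD}. Lemmas~\ref{lem:pair} and~\ref{lem:birth} below adapt two steps of that proof. The families of tilings are finite in \cite{Barge}, whereas here they are infinite, and the number of tile lengths may be infinite as well.

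The later literature on the characterization that we know of \cite{ABBS,AFSS,KS,MS} concerns Pisot bases. For algebraic integers that are neither Pisot nor Salem, Schmidt \cite{Schmidt} showed that periodic expansions are rare, by using a second conjugate outside the unit circle; see also \cite{Aki}. Salem numbers have no such conjugate. The case $\nu=0$ of the second assertion needs only the finiteness argument of \cite{IR,BS}, in the hyperbolic setting of \cite{KV}. What is new in that assertion is the case $\nu>0$, where orbits are not known in advance to be bounded.

Section~\ref{sec:beta} collects the facts needed on $\beta$-expansions, and Section~\ref{sec:rep} defines the fractals. The two assertions of Theorem~\ref{theo:1} are proved in Sections~\ref{sec:pro} and~\ref{sec:car} respectively.

\section{$\beta$-numeration}\label{sec:beta}

Let $Tx=\beta x-\lfloor\beta x\rfloor$. The expansion of $x\in[0,1)$ is the sequence $u_i=\lfloor\beta T^{i-1}x\rfloor$, $i\geq1$. A finite word is \emph{admissible} if it occurs in some expansion. Put $\tau_n=T^n1$ for $n\geq0$ and $t_n=\lfloor\beta\tau_{n-1}\rfloor$ for $n\geq1$.

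\subsubsection*{The shifts}
Let $X^\circ_\beta$ be the set of sequences $(\omega_i)_{i\in\GZ}$ all of whose tails $(\omega_i)_{i\geq k}$ are expansions of points of $[0,1)$. Its closure is the two-sided $\beta$-shift $X_\beta$, with shift map $S$. A \emph{past} is a left infinite word $w=\cdots w_2w_1w_0$ all of whose finite suffixes are admissible.

There are $O(\beta^n)$ admissible words of length $n$ \cite{Renyi}. The $\beta$-shift has entropy $\log\beta$ and a unique measure of maximal entropy, which has full support \cite{Parry,Hof}. Proper subshifts therefore have smaller entropy. Thus for every admissible word $h$ there is $\theta<1$ such that
\begin{equation}\label{eq:avoid}
\#\{\text{admissible words of length $n$ avoiding $h$}\}=O(\theta^n\beta^n).
\end{equation}

\subsubsection*{States and cylinders}
Assume here that no $\tau_n$ is zero. The \emph{state} of a past is the supremum of the $n\geq0$ such that it ends with $t_1\cdots t_n$. The \emph{cylinder} of an admissible word of length $n$ is the half-open interval of the numbers whose expansion starts with this word, and $n$ is its \emph{rank}. The following are standard consequences of Parry's lexicographic condition \cite{Parry}.
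\begin{itemize}
\item[(A1)] If $w$ has finite state $n$ and $u\geq0$ is an integer, then $wu$ is a past if and only if $u\leq t_{n+1}$. Its state is $n+1$ if $u=t_{n+1}$, and $0$ otherwise. The pasts of state $n$ are the words $w^*t_1\cdots t_n$ with $w^*$ of state $0$.
\item[(A2)] Adding $1$ to the last digit is a bijection from the pasts of state $0$ onto the pasts whose last digit is non-zero.
\item[(A3)] If the right endpoint of a cylinder of rank $n$ has its last non-zero digit at position $n-r$, then the cylinder has length $\beta^{-n}\tau_r$ and its word ends with $t_1\cdots t_r$. We call $r$ the state of the cylinder. For the endpoint $1$, take $r=n$.
\end{itemize}

\subsubsection*{The tail relation}
For $x,y\in[0,1)$, write $x\sim y$ if $T^nx=T^ny$ for some $n$. In that case $x+s\sim y+s$ for all small $s\geq0$. Since $T(x/\beta)=x$, this relation extends uniquely to an equivalence relation on $[0,\infty)$ such that $x\sim y$ if and only if $\beta x\sim\beta y$. Note that $x\sim x-1$ for $1\leq x<\beta$.

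\section{Representation of $\beta$-shifts}\label{sec:rep}

\subsection{Representation space and Rauzy fractals}
Let $K=\GQ(\beta)$. We normalize its absolute values so that multiplication by $z$ scales the Haar measure of the completion $K_v$ by $|z|_v$. Let $V^+$ and $V^-$ be the sets of places, finite or infinite, where $|\beta|_v>1$ and $|\beta|_v<1$ respectively. Then
\begin{equation}\label{eq:M}
\prod_{v\in V^+}|\beta|_v=M(\beta),\qquad \prod_{v\in V^-}|\beta|_v=M(\beta)^{-1}.
\end{equation}
Put $\GK^\pm=\prod_{v\in V^\pm}K_v$, and let $\delta:K\to\GK^-\times\GK^+$ be the diagonal embedding.

\begin{definition}
The one-sided Rauzy fractal is
$$\RR_\beta=\Big\{\sum_{i\geq0}w_i\beta^i:\ w\text{ is a past}\Big\}\subset\GK^-.$$
The representation map $\varphi:X_\beta\to\GK^-\times\GK^+$ is
$$\varphi(\omega)=\Big(-\sum_{i\geq0}\omega_{-i}\beta^i,\ \sum_{i\geq1}\omega_i\beta^{-i}\Big).$$
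The two-sided Rauzy fractal is $\widetilde{\RR}_\beta=\varphi(X_\beta)$, and its half-open version is $\widetilde{\RR}{}^\circ_\beta=\varphi(X_\beta^\circ)$.
\end{definition}

The sets $\RR_\beta$ and $\widetilde{\RR}_\beta$ are compact. For Pisot numbers they are those of \cite{BS}. One has
\begin{equation}\label{eq:comm}
\varphi(S\omega)=\beta\varphi(\omega)-\delta(\omega_1).
\end{equation}
As in \cite{IR,MS}, the characterization must be stated with the half-open set. For the golden ratio, $\delta(1/\beta)$ is the image of an alternating sequence of $X_\beta$, although $1/\beta$ has a finite expansion.

\subsection{Examples}
\subsubsection*{A rational base}
For $\beta=3/2$ one has $\GK^-=\GQ_3$, $\GK^+=\GR\times\GQ_2$ and $\nu=0$.

\subsubsection*{A base with conjugates of modulus one}
The root $\beta=1.534\ldots$ of $2X^4-3X^3+X^2-3X+2$ has $\nu=2$ and $M(\beta)=2\beta>\beta^2$. Both assertions of Theorem~\ref{theo:1} apply.

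\subsubsection*{Salem numbers}
A Salem number is an algebraic unit whose conjugates are $\beta$, $1/\beta$ and $\nu=d-2\geq2$ numbers of modulus one. Here $\GK^-=\GK^+=\GR$, and $\beta$ acts on $\GK^-$ as multiplication by $1/\beta$.

\section{Geometric properties of the Rauzy fractal}\label{sec:pro}

For Pisot numbers, $\RR_\beta$ and $\widetilde{\RR}_\beta$ have non-zero measure by \cite{BS}. We prove the converse.

\begin{theorem}\label{theo:null}
If the algebraic number $\beta>1$ is not a Pisot number, then $\RR_\beta$ and $\widetilde{\RR}_\beta$ have zero Haar measure.
\end{theorem}

\subsection{Proof of Theorem~\ref{theo:null}}
Since $\widetilde{\RR}_\beta\subset(-\RR_\beta)\times\GK^+$, it is enough to consider $\RR_\beta$. This set is covered by $O(\beta^n)$ translates of $\beta^n\RR_\beta$. By \eqref{eq:M}, it is null if $M(\beta)>\beta$. Otherwise $M(\beta)=\beta$, so that $\beta$ is a Salem number. We assume this for the rest of the proof.

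\subsection*{Notation for Salem numbers}
Let $G=\GZ[\beta]=\GZ[1/\beta]$, and let $z\mapsto z'$ be the automorphism of $K$ with $\beta'=1/\beta$. Let $\|z\|$ be the largest modulus of the images of $z$ under the $\nu$ embeddings that send $\beta$ to the unit circle. Then $G$ embeds as a lattice in $\GR^2\times\mathbb C^{\nu/2}$, and
\begin{equation}\label{eq:norm}
|z|\,|z'|\,\|z\|^\nu\geq1\qquad(z\in G\setminus\{0\}).
\end{equation}
The Lebesgue measure of a set $A$ is denoted by $|A|$.

The \emph{value} of a past $w$ is the real number $\sum_{i\geq0}w_i\beta^{-i}$. The set of all values is $R=\RR_\beta$. We have
\begin{equation}\label{eq:size}
0\leq \min R\leq\max R<\beta^2.
\end{equation}
Indeed, if $\beta$ exceeds the golden ratio, then $\max R\leq t_1\beta/(\beta-1)<\beta^2$. Otherwise the digits are $0$ and $1$, and two digits $1$ at distance $k$ satisfy $\beta^{-k}\leq\beta-1$. Hence $\max R\leq1/(2-\beta)<\beta^2$.

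Put $y_n=\sum_{i=1}^nt_i\beta^{i-n}$. Then $\tau_n'=\beta^{-n}-y_n$, which is negative for $n\geq1$. So no $\tau_n$ is zero, and (A1)--(A3) apply. Moreover $\tau_n'=O(1)$ and $\|\tau_n\|=O(n+1)$. Let $R_n$ be the set of values of the pasts of state $n$. The set $R_0$ is compact, and by (A1),
\begin{equation}\label{eq:Rn}
R_n=y_n+\beta^{-n}R_0,\qquad R_n+\tau_n'=\beta^{-n}(1+R_0).
\end{equation}
For $x\in[0,1)$ and $y\in\GR$, define
$$R(x)=\bigcup_{n:\ \tau_n>x}R_n,\qquad \Omega=\{(x,y):y\in R(x)\},\qquad F(x,y)=\big(Tx,\ \lfloor\beta x\rfloor+y/\beta\big).$$

\emph{From now on we suppose that $|R|>0$, and we seek a contradiction. Lemmas~\ref{lem:unique} to~\ref{lem:birth} are proved under this assumption.}

\subsection*{Tilings of the line}

\begin{lemma}\label{lem:unique}
One has $|R_0|>0$. There is a null set $Z\subset\GR$, with $\beta Z=Z+G=Z$, such that every point of $R\setminus Z$ is the value of exactly one past, and this past has finite state. The map $F$ is a measure-preserving bijection of $\{(x,y)\in\Omega:y\notin Z\}$.
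\end{lemma}

\begin{proof}
The values of the pasts of infinite state lie in $\limsup_n(y_n+\beta^{-n}R)$, which is null. Hence $|R_0|>0$ by \eqref{eq:Rn}. Call a past regular if its state remains finite after deleting any number of final digits. The values of the other pasts form a null set.

By (A1), a regular past of state $0$ factors into blocks $t_1\cdots t_nu$ with $n\geq0$ and $u<t_{n+1}$. Up to a null set, therefore,
$$R_0=\bigcup_{n\geq0}\ \bigcup_{0\leq u<t_{n+1}}(u+R_n/\beta).$$
The measures of the sets on the right add up to $\sum_nt_{n+1}\beta^{-n-1}|R_0|=|R_0|$. So their pairwise intersections are null.

Take two distinct regular pasts with the same value. Append the same number of zeros to both, so that both have state $0$, and then delete their common final blocks. The two resulting pasts have a common value, which lies in one of those intersections. Only countably many affine maps occur in this operation, so almost every point of $R$ has a unique past. Let $Z$ be the saturation of the exceptional sets under multiplication by $\beta^{\pm1}$ and translation by $G$.

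Finally, $F$ moves the first digit of $x$ to the end of the past of $y$. By (A1) and uniqueness, it is a bijection of the stated set. It is piecewise affine with Jacobian $1$.
\end{proof}

The \emph{tiles of $x\in[0,1)$} are the sets $z'+R(x+z)$, where $x+z\in[0,1)$ and $x+z\sim x$. Every such $z$ belongs to $G$.

\begin{lemma}\label{lem:tiling}
For every $x$, the tiles of $x$ are pairwise disjoint outside $Z$, and their positions $z'$ are separated by a positive constant independent of $x$. For almost every $x$, they cover almost all of $\GR$.
\end{lemma}

\begin{proof}
If $x$ has digits $u_i$, the second coordinate of $F^n(x,y)$ is $\beta^{-n}\big(y+(\sum_{i\leq n}u_i\beta^{-i})'\big)$. Thus $T^n(x+z)=T^nx$ implies $F^n(x+z,y-z')=F^n(x,y)$. Disjointness follows from the injectivity in Lemma~\ref{lem:unique}. Separation follows because each tile contains $z'+R_0$, and $|R_0\cap(R_0+t)|>0$ for small $t$.

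Let $U_n(x)$ be the union of the tiles with $T^n(x+z)=T^nx$. By Lemma~\ref{lem:unique}, a point $y\notin Z$ lies in $U_n(x)$ if and only if $F^n(x,y)\in\Omega$. Let $f_r(x,y)$ be the proportion of $[y-r,y+r]$ occupied by $R(x)$. By Lebesgue's density theorem, $\int_\Omega(1-f_r)\to0$ as $r\to0$. The proportion of $[y-L,y+L]$ occupied by $U_n(x)$ is $f_{L\beta^{-n}}(F^n(x,y))$. Since $F$ preserves measure, this proportion tends to $1$ in $L^1(\Omega)$, for each $L$. As $R(x)\supset R_0$, the last assertion follows.
\end{proof}

Call $x$ \emph{generic} if its tiles cover almost all of $\GR$. By Fubini's theorem we may enlarge $Z$, keeping its invariance, so that each $y\notin Z$ lies in a tile of $x$ for almost every $x$. For $y\notin Z$, put
$$\ell(y)=\tau_n\ \text{ if }y\in R_n,\qquad \ell(y)=0\ \text{ if }y\notin R.$$
Thus $(x,y)\in\Omega$ if and only if $0\leq x<\ell(y)$.

\begin{lemma}\label{lem:int}
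The set $R_0$ contains an interval $I=[\xi-\rho,\xi+\rho]$ with $\rho>0$. Moreover, for some $\theta<1$, the set
$$\Delta_n=\{y\notin Z:\ \ell(y)\neq\ell(y+\beta^{2-n})\}$$
has measure $O(\theta^n)$.
\end{lemma}

\begin{proof}
Fix a generic $x$. Finitely many of its tiles, say $z_i'+R(x+z_i)$, cover almost all of $W=[-\beta^2,2\beta^2]$. The compact sets $z_i'+R$ then cover $W$, so $R$ has non-empty interior.

Take a small $s>0$ such that $x+s$ is generic. The sets $z_i'+R(x+s+z_i)$ are tiles of $x+s$, and they cover $W$ up to a set of measure less than $|R_0|$. Any other tile of $x+s$ meeting $R$ would lie in $W$ and have measure at least $|R_0|$, which is impossible. So these sets cover almost all of $R(x)$. Each is contained in the corresponding tile of $x$, whence $R(x+s)=R(x)$ up to a null set. Since the $R_n$ have positive measure and are disjoint outside $Z$, no $\tau_n$ lies in $(x,x+s]$.

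Hence some admissible word does not occur in $t_2t_3\cdots$, nor in any past of infinite state. By \eqref{eq:avoid}, $R$ is the union of a compact null set and of the compact sets $R_n$. By Baire's theorem and \eqref{eq:Rn}, $R_0$ contains an interval $I$.

Choose an admissible word $h$ such that every past ending with $h$ has its value within $\rho/2$ of $\xi$. Let $y\notin Z$ have a past $w^*c$, where $w^*$ ends with $h$ and $c$ has length $k$. If $\eta\in G$ and $\beta^k|\eta|\leq\rho/2$, then $y$ and $y+\eta$ are both values of a past of state $0$ followed by $c$. By (A1), $\ell(y)=\ell(y+\eta)$. So if $y\in\Delta_n$, one of $y$ and $y+\beta^{2-n}$ has a past whose last $n-O(1)$ digits avoid $h$. We conclude by \eqref{eq:avoid}.
\end{proof}

\subsection*{Finitely many relative positions}
For $L>0$, let
$$\NN_L=\{z\in G:\ |z'|\leq L,\ \text{and } x+z\sim x\text{ for some $x$ with }x,x+z\in[0,1)\}.$$
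This is a symmetric subset of $(-1,1)$.

\begin{lemma}\label{lem:finite}
Each set $\NN_L$ is finite.
\end{lemma}

\begin{proof}
The constants in this proof depend on $L$. Put $m(a,\gamma)=|R(a)\cap(-\infty,\gamma]|$. Let $z\in\NN_L$. After moving $x$ slightly to the right, we may assume that $x+z\sim x$ with $x$ generic. Measuring the interval between $\xi$ and $\xi+z'$ with the tiles $e'+R(x+e)$ of $x$ gives
$$z'=\sum_e\big(m(x+e,\xi+z'-e')-m(x+e,\xi-e')\big).$$
Only the terms with $|e'|\leq L+\beta^2$ can be non-zero, and their number is bounded by Lemma~\ref{lem:tiling}.

For $e\neq z$, the tile $e'+R(x+e)$ meets $z'+I$ in a null set. So $m(x+e,\cdot)$ is constant on $I+z'-e'$, and we may replace the argument $\xi+z'-e'$ by a nearby point of $\xi+\rho\GZ$. For $e=z$ this argument is already $\xi$. The same applies to $\xi-e'$. Thus $z'$ is a sum of boundedly many numbers $\pm m(a,\gamma)$, with $\gamma$ in a fixed finite set.

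For fixed $\gamma$, the number $m(a,\gamma)=\sum_{\tau_n>a}|R_n\cap(-\infty,\gamma]|$ is determined up to $O(\beta^{-k})$ by the position of $a$ among $\tau_1,\dots,\tau_k$. So $\{z':z\in\NN_L\}$ is covered by $k^{O(1)}$ intervals of length $O(\beta^{-k})$. By \eqref{eq:norm}, distinct elements of $\NN_L$ with $\|z\|\leq H$ have conjugates $z'$ at distance at least $\frac12(2H)^{-\nu}$. Therefore
\begin{equation}\label{eq:polylog}
\#\{z\in\NN_L:\ \|z\|\leq H\}\leq(\log H)^{O(1)}\qquad(H\to\infty).
\end{equation}

On the other hand, the numbers $z_n=T^n(x+z)-T^nx$ belong to $\NN_{L+\beta^2}$, since $z_n'-\beta^{-n}z'\in R-R$. They start at $z$ and end at $0$, and $\|z_n\|$ changes by at most $\beta$ at each step. So at least $\|z\|/\beta$ distinct ones satisfy $\|z_n\|\leq\|z\|$. By \eqref{eq:polylog} for $L+\beta^2$, the number $\|z\|$ is bounded.
\end{proof}

\subsection*{Periods of initial intervals}
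Say that $t>0$ is a \emph{period} of $[0,L)$ if $x\sim x-t$ for almost every $x\in[t,L)$. Let $E(t)\in[t,\infty]$ be the largest such $L$. We use three rules.
\begin{itemize}
\item[(P1)] $E(\beta t)=\beta E(t)$ and $E(1)\geq\beta$.
\item[(P2)] If $s<t$ are periods of $[0,L)$, then $t-s$ is a period of $[0,L-s)$.
\item[(P3)] If $s$ is a period of $[0,s+t)$ and $t$ is a period of $[0,L)$, then $s$ is a period of $[0,L)$.
\end{itemize}
For (P2), write $x\sim x+s\sim x+s-t$. For (P3), subtract from $x$ and $x-s$ the multiple of $t$ that brings $x$ into $[s,s+t)$.

\begin{lemma}\label{lem:periods}
The following hold.
\begin{enumerate}
\item $E(t)<(\beta+1)t$ for every $t>0$.
\item If $E(t)\geq\beta t$, then $t$ is an integral power of $\beta$.
\item $E(1-1/\beta)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $t\in G$, and (P3) applied to $t$ and $\beta t$ gives $E(t)\geq\beta E(t)$. So every $\beta^it$ is a period of $[0,\infty)$. Every $z\in tG$ is a difference of two sums of such periods. Hence $x+z\sim x$ for almost every $x\geq\max(0,-z)$. Since $\nu>0$, Minkowski's theorem gives infinitely many $z\in tG$ with $|z|,|z'|\leq1/2$. This contradicts Lemma~\ref{lem:finite}.

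(2) Otherwise we may assume that $1<t<\beta$. Put $a=t-1$ and $b=\beta-t$. Rule (P2) gives $E(a)\geq\beta-1=a+b$ and $E(b)\geq\beta t-t=b+\beta a$. By (P3), also $E(a)\geq b+\beta a$. The smaller of $a$ and $b$ contradicts (1).

(3) Otherwise $\beta-1$ is a period of $[0,\beta)$, and by (P3) of $[0,E)$, where $E=E(1)<\infty$. Then $x\sim x-\beta\sim x-1$ for almost every $x\in[\beta,\min(\beta E,E+1))$. This contradicts the definition of $E$.
\end{proof}

\begin{lemma}\label{lem:anchor}
If $g\in(0,1)$ has an infinite expansion, then $E(g)=g$.
\end{lemma}

\begin{proof}
Suppose that $E(g)>g$; then $g\in G$. Let $g_n=T^ng>0$, and let $u_n$ be the digits of $g$. By (P1) and (P2), if $g_n$ is a period of $[0,L)$ with $g_n<L\leq1$, then $g_{n+1}$ is a period of $[0,\beta L-u_{n+1})$. This step multiplies $L-g_n$ by $\beta$. After replacing $g$ by an iterate, we may therefore assume that $E(g)\geq1$.

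Cut the expansion of $g$ into blocks $t_1\cdots t_{k-1}u$ with $u<t_k$, at positions $0=n_0<n_1<\cdots$. Put $k_i=n_{i+1}-n_i$ and $\gamma_i=1-g_{n_i}$. Assume that $E(g_{n_i})\geq1$, and apply the step above along the next block $t_1\cdots t_{k_i-1}u$. We find that $g_{n_{i+1}}$ is a period of $[0,L)$, where
$$L=\beta\tau_{k_i-1}-u\in(1,\beta],\qquad L-g_{n_{i+1}}=\beta^{k_i}\gamma_i.$$
The number $1$ is also a period of $[0,L)$. By induction and (P2), for all $i$,
\begin{equation}\label{eq:gamma}
E(1-\gamma_i)\geq1,\qquad E(\gamma_{i+1})\geq\beta^{k_i}\gamma_i.
\end{equation}

For $n=n_i$, the past $\cdots00u_1\cdots u_n$ has state $0$, and
$$\gamma_i'=1+\sum_{j=1}^nu_j\beta^{j-n}-\beta^{-n}g'.$$
By (A2) and \eqref{eq:size}, $\gamma_i'<\beta^2$ for large $i$. If such a $\gamma_i\in(0,1)$ were a power of $\beta$, it would equal $1/\beta$. This is excluded by \eqref{eq:gamma} and Lemma~\ref{lem:periods}(3).

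Lemma~\ref{lem:periods}(2) now gives $\gamma_{i+1}>\beta^{k_i-1}\gamma_i$ for large $i$. So $(\gamma_i)$ is ultimately strictly increasing, and since it is bounded, ultimately $k_i=1$. Then $(g_n)$ converges, so the digits $u_n$ are ultimately constant. Hence so is $(g_n)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $g,\tilde g\in\{0,\tau_1,\tau_2,\dots\}$ and $\varepsilon>0$. If $g+s\sim\tilde g+s$ for almost every $s\in(0,\varepsilon)$, then $g\sim\tilde g$.
\end{lemma}

\begin{proof}
Suppose that $g\not\sim\tilde g$. By Lemma~\ref{lem:anchor}, neither number is zero. We may assume that $g+\varepsilon<1$ and $\tilde g+\varepsilon<1$. Translate the cylinders of rank $n$ by $-g$ and by $-\tilde g$. This gives two partitions, which we call the two sides.

Suppose that two cylinders of rank $n$, one on each side, have the same left endpoint and both meet $(0,\varepsilon)$. This endpoint is positive, for otherwise $T^ng=T^n\tilde g$. The hypothesis provides such pairs arbitrarily close to $0$. So the least positive common endpoint $q_n$ of rank $n$ exists for large $n$, and $q_n$ decreases to $0$.

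The two partitions agree between any two common endpoints of rank $n$ in $(0,\varepsilon)$. Otherwise two cylinders would start at the same point with different lengths. Let $\beta^{-n}\tau_r$, $r\geq1$, be the smaller length. Applying $T^n$ just beyond the shorter cylinder gives $E(\tau_r)>\tau_r$, against Lemma~\ref{lem:anchor}. Consequently:
\begin{itemize}
\item[($*$)] a common endpoint of rank $n$ in $(0,\varepsilon)$ equals $q_n$ if and only if the two cylinders ending there have different lengths.
\end{itemize}

Call $n$ a \emph{drop} if $q_{n+1}<q_n<\varepsilon$. There are infinitely many drops. At a drop, the states $r,\tilde r$ of the cylinders ending at $q_n$ satisfy $\tau_r\neq\tau_{\tilde r}$ and $\tau_{r+1}=\tau_{\tilde r+1}$, by ($*$) and (A3). So $(\tau_n)$ is ultimately periodic. Let $m,p\geq1$ be such that $\tau_0,\dots,\tau_{m+p-1}$ are distinct and $\tau_{m+p}=\tau_m$. We have $p\geq2$, because $g\not\sim\tilde g$. The two cylinders have lengths $\beta^{-n}\lambda>\beta^{-n}\mu$, where
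$$\{\lambda,\mu\}=\{\tau_{m-1},\tau_{m+p-1}\},\qquad \beta(\lambda-\mu)=|t_m-t_{m+p}|\geq1.$$

The left endpoint of the short cylinder is therefore a common endpoint of rank $n+1$, and it is positive. The cylinders of rank $n+1$ ending there have state $0$ on the long side and state $k\geq1$ on the short side. Here $k-1$ is the number of final zeros in the word of the short cylinder. By ($*$), $q_{n+1}=q_n-\beta^{-n}\mu$.

The next drop is $n+j$, where $j$ is least such that $\tau_j=\tau_{k+j}$. Hence $p$ divides $k$, the next drop is $n+m$, and the two states at that drop are $m-1$ and $k+m-1$. Summing over the later drops and using $\mu\leq1-1/\beta$, we get
$$q_{n+1}=\frac{\beta^{-n}\mu}{\beta^m-1}\leq\beta^{-n-1}\leq\beta^{-n}(\lambda-\mu).$$
So at each drop the long cylinder contains $0$. Its word is thus a prefix of the expansion of $g$ or of $\tilde g$. Both expansions end with $(t_{m+1}\cdots t_{m+p})^\infty$. We now consider a late drop.

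\emph{Case $t_m>t_{m+p}$.} The long cylinder has state $m-1$ and stays on the same side, say that of $g$. If $m=1$, every large $n$ is a drop and $T^ng=\lambda-\beta^nq_n$ is constant. This contradicts $p\geq2$. If $m\geq2$, the long word ends with $t_1\cdots t_{m-1}$, so the digit $t_1$ occurs in $t_{m+1}\cdots t_{m+p}$. The short word ends with $t_{m+1}\cdots t_{m+p-1}$, and it ends with at least $p-1$ zeros. Hence $t_{m+p}=t_1\geq t_m$, a contradiction.

\emph{Case $t_m<t_{m+p}$.} Then $m\geq2$, and the short word ends with $t_1\cdots t_{m-1}$. So $k$ is the same at all late drops, $k\leq m-1$, and $t_{m-k}\neq0$ is followed by $k-1\geq p-1$ zeros. The long word ends with $t_1\cdots t_{k+m-1}$, so this last word has period $p$. It contains $p-1$ consecutive zeros, hence all its non-zero digits are equal. Thus $t_m=t_{m-k}=t_1\geq t_{m+p}$, a contradiction.
\end{proof}

\subsection*{Disagreement between two families of intervals}
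For $y\notin Z$ and $b\in G$, consider the possibly empty interval
$$J_y(b)=[b,\ b+\ell(y+b')).$$
These intervals have the following properties.
\begin{itemize}
\item[(J1)] If $X\in J_y(b)\cap J_y(c)$ and $X-b\sim X-c$, then $b=c$.
\item[(J2)] If $|y+b'|\leq L$, then for almost every $X\in[b,b+1)$ there is $c\in b+\NN_{L+\beta^2}$ with $X\in J_y(c)$ and $X-c\sim X-b$.
\item[(J3)] For each $q\in G$, at most one $c\in G$ satisfies $c+\ell(y+c')=q$.
\end{itemize}
The first two restate Lemma~\ref{lem:tiling} for the point $y+b'$ and the tiles of $X-b$, with $z=b-c$. For (J3), if $\ell(y+c')=0$, then $c=q$ and $y+q'\notin R$. If instead $y+c'\in R_n$, then $y+q'\in\beta^{-n}(1+R_0)$ by \eqref{eq:Rn}. In this case $y+q'$ belongs to $R$, and its unique past ends with exactly $n$ zeros. This determines $n$, hence $c$.

For $\eta\in G$ with $0<\eta\leq\beta^2$, let
$$D(y,\eta)=\{b\in G:\ J_y(b)\neq J_{y+\eta}(b)\}.$$
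For $b$ in this set, the two intervals start to disagree at
$$q(b)=b+\min\big(\ell(y+b'),\ \ell(y+\eta+b')\big)\in[b,b+1).$$
Put $\NN=\NN_{3\beta^2}$.

\begin{lemma}\label{lem:birth}
Let $b\in D(y,\eta)$.
\begin{enumerate}
\item There is $c\in D(y,\eta)\cap(b+\NN)$ with $q(c)<q(b)$.
\item There is an integer $i\in[-1,t_1]$ with $\beta b+i\in D(y/\beta,\eta/\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\{Y,\tilde Y\}=\{y,y+\eta\}$, with $J_Y(b)$ longer than $J_{\tilde Y}(b)$, and let $q=q(b)$. Then $|\tilde Y+b'|\leq2\beta^2$. For almost every $X$ slightly larger than $q$, (J2) gives $c\in b+\NN$ with $X\in J_{\tilde Y}(c)$ and $X-c\sim X-b$. Since $X\in J_Y(b)\setminus J_{\tilde Y}(b)$, we have $c\neq b$, and $X\notin J_Y(c)$ by (J1). Hence
$$c\in D(y,\eta),\qquad q(c)=c+\ell(Y+c')\leq X.$$
As $\NN$ is finite, $q(c)\leq q$ when $X$ is close enough to $q$.

Suppose that equality always holds. By (J3), $c$ does not depend on $X$. Lemma~\ref{lem:pair} applies to the distinct numbers $g=q-b$ and $\tilde g=q-c$, and gives $g\sim\tilde g$. Since no $\tau_n$ is equivalent to $0$, both are non-zero and have infinite expansions. Every iterate of $T$ is therefore affine near each of them, and $g-s\sim\tilde g-s$ for small $s>0$. But $q-s\in J_Y(b)\cap J_Y(c)$, which contradicts (J1).

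(2) It is enough to show that, for $v\notin Z$, the numbers $\ell(v/\beta+i)$ with $-1\leq i\leq t_1$ determine $\ell(v)$. One has $v\in R$ if and only if $v/\beta$ has a past ending with $0$. By (A2), this means that $\ell(v/\beta)>0$ and $\ell(v/\beta-1)\neq1$. In that case, (A1) gives $\beta\ell(v)=i+\ell(v/\beta+i)$, where $i\geq0$ is least such that $\ell(v/\beta+i)<1$.
\end{proof}

\subsection*{The Rauzy fractal has zero measure}
We now carry a disagreement through $n$ scales while $\|b\|$ grows only polynomially. Let $n$ be large, let $H=n^{\nu+2}$ and let $y\in[0,1]\setminus Z$. For $0\leq j\leq n$, put
$$\eta_j=\beta^{2+j-n},\qquad D_j=D(\beta^jy,\eta_j).$$
Let $A=1/(\beta-1)$, so that $\beta A-1=A$. All constants below are independent of $n$ and $y$.

Since $G$ is a lattice, there is $b_0\in G$ with $b_0\geq A+1$ such that $b_0$, $|\beta^ny+b_0'|$ and $\|b_0\|$ are bounded. By (J2) and Lemma~\ref{lem:finite}, there are a constant $B$ and some $b\in G\cap[A,B]$ with $\|b\|\leq B$ and $\beta^ny+b'\in R$. By \eqref{eq:size}, $b\in D_n$. We may assume that $B\geq\beta(A+1)+t_1$.

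Starting from this $b$ and from $j=n$, proceed as follows.
\begin{itemize}
\item While $b>A+1$, replace $b$ by the element $c\in D_j$ given by Lemma~\ref{lem:birth}(1).
\item When $b\leq A+1$, stop if $j=0$. Otherwise pass to $\beta b+i\in D_{j-1}$ by Lemma~\ref{lem:birth}(2).
\end{itemize}
Each level is entered at a point of $[A,B]$. Moves of the first kind have length less than $1$ and decrease $q(b)$. So $b$ and $q(b)$ remain in $[A,B+1]$. Each move increases $\|b\|$ by $O(1)$.

Call $y$ \emph{bad} if, for some $j\leq n$ and some $b\in G\cap[A,B+1]$ with $\|b\|\leq H$, one of $\beta^jy+b'$ and $\beta^jy+\eta_j+b'$ lies in $\bigcup_{k>n}R_k$. For each $j$, only $O(\beta^jH^\nu)$ elements $b$ are concerned, since $b'=O(\beta^j)$. Each accounts for a set of $y$ of measure $O(\beta^{-n-j})$. So the bad $y$ have measure $O(nH^\nu\beta^{-n})$.

Suppose that $y$ is not bad, and consider a move of the first kind with $\|b\|,\|c\|\leq H$. Then
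$$q(b)-q(c)=b-c+\sigma-\tilde\sigma,\qquad \sigma,\tilde\sigma\in\{0,\tau_1,\dots,\tau_n\}.$$
This is a positive element $z$ of $G$ with $z'=O(1)$ and $\|z\|=O(n)$. By \eqref{eq:norm}, it is at least a constant times $n^{-\nu}$. So, as long as $\|b\|\leq H$, there are $O(n^\nu)$ moves at each level, and $\|b\|=O(n^{\nu+1})$. For large $n$ the bound $H$ is never reached, and the procedure stops at some $b\in D_0$.

This last element satisfies $y+b'\in\Delta_n$, with $b$ and $b'$ bounded and $\|b\|\leq H$. There are $O(H^\nu)$ such elements of $G$. Every $y\in[0,1]\setminus Z$ is thus either bad or in one of $O(H^\nu)$ fixed translates of $\Delta_n$. By Lemma~\ref{lem:int},
$$1\leq O(nH^\nu\beta^{-n})+O(H^\nu\theta^n),$$
which is false for large $n$. Hence $|R|=0$, and Theorem~\ref{theo:null} is proved. \qed

\section{Characterization of purely periodic points}\label{sec:car}

\begin{theorem}\label{theo:car}
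Let $\beta>1$ be algebraic and let $x\in\GQ(\beta)\cap[0,1)$. If the expansion of $x$ is purely periodic, then $\delta(x)\in\widetilde{\RR}{}^\circ_\beta$. The converse holds if $M(\beta)>\beta^\nu$ or $M(\beta)>d^{3/2}\beta$.
\end{theorem}

The second condition comes from the following lemma. It shows that an additive relation between points of a bounded orbit persists along the orbit.

\begin{lemma}\label{lem:jensen}
Let $s$ be the number of conjugates of $\beta$ of modulus greater than $1$, including $\beta$. Let $z_0=0$ and $z_n=\beta z_{n-1}-e_n$ with $e_n\in\GZ$. Assume that the real numbers $z_n$ satisfy $|z_n|\leq k$, and that $(z_n)$ is bounded in $\GK^+$. If $M(\beta)>k\beta\sqrt{\mathrm{e}s}$, then every $e_n$ is zero.
\end{lemma}

\begin{proof}
Otherwise, after a shift of the indices, $e_1\neq0$. Put $f(X)=\sum_{i\geq0}e_{i+1}X^i$ and $h(X)=\sum_{i\geq0}z_{i+1}X^i$, so that $f=(\beta X-1)h$. For $v\in V^+$ we have $\beta^{-n}z_n\to0$ in $K_v$, hence $f(1/\beta)=0$ in $K_v$.

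Let $a>0$ be the leading coefficient of the minimal polynomial of $\beta$ over $\GZ$, and let $p$ be a prime. The series $f$ vanishes at $1/\lambda$ for each conjugate $\lambda\in\overline{\GQ}_p$ with $|\lambda|_p>1$. Successive divisions by $X-1/\lambda$ keep its coefficients integral. So $|e_1|_p\leq\prod|\lambda|_p^{-1}=|a|_p$, by Gauss's lemma. Thus $a$ divides $e_1$.

The function $h$ is holomorphic in the unit disc. It vanishes at $1/\lambda$ for each of the $s-1$ conjugates $\lambda\in\mathbb C\setminus\{\beta\}$ with $|\lambda|>1$. For $0\leq r<1$, the formulas of Jensen and Parseval give
$$r^{s-1}M(\beta)/\beta\leq|e_1|\prod_\lambda(r|\lambda|)\leq k(1-r^2)^{-1/2}.$$
Taking $r^2=1-1/s$ yields $M(\beta)\leq k\beta\sqrt{\mathrm{e}s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:car}]
Let $x$ have expansion $(a_1\cdots a_L)^\infty$, and extend it periodically to $\omega\in X_\beta^\circ$. Summing geometric series shows that every coordinate of $\varphi(\omega)$ equals $(a_1\beta^{L-1}+\dots+a_L)/(\beta^L-1)=x$.

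Conversely, let $\delta(x)=\varphi(\omega)$ with $\omega\in X_\beta^\circ$. For $n\in\GZ$, let $x_n\in[0,1)$ be the number with expansion $\omega_{n+1}\omega_{n+2}\cdots$. Then $x_0=x$ and $x_{n+1}=Tx_n=\beta x_n-\omega_{n+1}$, so $x_n\in K$. By \eqref{eq:comm}, $\delta(x_n)=\varphi(S^n\omega)$. We obtain three bounds.
\begin{itemize}
\item At the places of $V^+\cup V^-$, the sequence $(x_n)$ is bounded.
\item At the other finite places, $|x_n|_v\leq\max(1,|x|_v)$.
\item Under the $\nu$ remaining complex embeddings, $x_n$ has modulus $O(1+|n|)$.
\end{itemize}

Assume first that $M(\beta)>\beta^\nu$. For each $k$, there are $i<j<0$ with $|i|=O(\beta^k)$ such that $x_i$ and $x_j$ have the same first $k$ digits. Then $z=x_i-x_j=\beta^{-k}(x_{i+k}-x_{j+k})$. The three bounds and \eqref{eq:M} give
$$\prod_v|z|_v=O\big(M(\beta)^{-k}\beta^{\nu k}\big).$$
For large $k$, the product formula forces $z=0$. So $x_i$ is periodic under $T$, and so is its iterate $x$.

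Assume now that $M(\beta)>d^{3/2}\beta$. By the first case we may suppose that $\nu>0$. The minimal polynomial is then reciprocal, so $d\geq4$ and $s=(d-\nu)/2$. With $k=\nu+1$, the inequality of arithmetic and geometric means gives
$$k^2\mathrm{e}s\leq\tfrac{2\mathrm{e}}{27}(d+1)^3<d^3.$$
Consider the sums $\sum_{i\in P}x_i$, where $P$ is a subset of $\{-N,\dots,-1\}$ with $k$ elements. By the three bounds, they lie in a fixed fractional ideal and take $O(N^\nu)$ values. There are $\binom N{\nu+1}$ subsets. So for large $N$, two distinct subsets $P$ and $Q$ give the same sum.

Lemma~\ref{lem:jensen} applies to $z_n=\sum_{i\in P}x_{i+n}-\sum_{i\in Q}x_{i+n}$, and yields
$$\sum_{i\in P}\omega_{i+n}=\sum_{i\in Q}\omega_{i+n}\qquad(n\geq1).$$
Let $i_0<0$ be the least element of the symmetric difference of $P$ and $Q$. The sequence $(\omega_n)_{n>i_0}$ takes finitely many values and satisfies a non-trivial linear recurrence, which can be solved for its first term as well as for its last. It is therefore purely periodic, and so is the expansion of $x$.
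\end{proof}

Theorem~\ref{theo:null} also restricts the purely periodic points in the bases for which the converse remains open.

\begin{corollary}
If the algebraic number $\beta>1$ is not a Pisot number, then the closure of $\{\delta(x):x\text{ has a purely periodic expansion}\}$ is null and nowhere dense. If $\beta$ is a Salem number and $q\geq1$ is a fixed integer, then the number of purely periodic $x\in q^{-1}\GZ[\beta]$ whose conjugates all have modulus at most $H$ is $o(H^{d-2})$.
\end{corollary}

\begin{proof}
The closure lies in the compact null set $\widetilde{\RR}_\beta$. In the Salem case, the numbers $-x'$ lie in $\RR_\beta$. By \eqref{eq:norm}, they are separated by a constant times $H^{2-d}$. The measure of the $H^{2-d}$-neighbourhood of $\RR_\beta$ tends to $0$, which gives the estimate.
\end{proof}

\section{Conclusion}

The two parts of the theorem of Berth\'e and Siegel have different ranges. Non-zero measure characterizes Pisot numbers among all algebraic bases. In particular, the other question in the conclusion of \cite{BS}, on disjointness of the pieces in Haar measure, has a trivially positive answer in the non-Pisot case. The characterization of purely periodic points holds far more widely, although the detecting set is then null.

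We have not proved the characterization when $M(\beta)\leq\min(\beta^\nu,d^{3/2}\beta)$. For a Salem number, it would follow if every past whose value lies in $\GQ(\beta)$ were ultimately periodic. This is a mirror image of Schmidt's conjecture \cite{Schmidt} that every element of $\GQ(\beta)\cap[0,1)$ has an ultimately periodic expansion. Theorem~\ref{theo:null} decides neither statement.

\end{document}
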